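\documentclass[a4paper,oneside,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\cross}{\mathrm{cross}}
\newcommand{\Piv}{\mathrm{Piv}}
\newcommand{\Ess}{\mathrm{Ess}}
\newcommand{\Wind}{\mathrm{Wind}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

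\title{Widths of crossings in Poisson Boolean percolation\\ via the bottleneck radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How wide is the widest crossing of a large square in planar Boolean percolation? We give a simpler proof of the answer found by Manolescu and Santoro, for the occupied and vacant sets and in all three regimes, and correct a constant in its statement. The proof uses neither Ornstein--Zernike theory nor chains of pivotal points.

\smallskip\noindent\textbf{MSC2020 classes:} 60K35; 60G55
\end{abstract}

\section{Introduction}

Percolation theory asks when a random medium lets a path through. In the plane, much of the theory is built on crossings of rectangles, from the Russo--Seymour--Welsh (RSW) estimates to Kesten's scaling relations~\cite{Kes}.

In the Boolean model, which goes back to Gilbert~\cite{Gil}, the medium is a union of discs, so a crossing also has a width. Manolescu and Santoro~\cite{MS} estimated this width below, at and above the critical point. Their proof imports several fine results from lattice percolation. We show that general tools suffice.

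\subsection{Framework}

Under $\P_\lambda$, let $\eta$ be a Poisson process of intensity $\lambda>0$ in $\R^2$. Write $B(x,r)$ for the closed disc and $\Lambda_n=[-n,n]^2$. The \emph{occupied} and \emph{vacant} sets are $\OO=\bigcup_{x\in\eta}B(x,1)$ and $\V=\R^2\setminus\OO$; we refer to them as the two \emph{colours}. Let $\cross(\ell,n)$ be the event that an occupied path crosses $[-\ell,\ell]\times[-n,n]$ from left to right, and put $\cross(n)=\cross(n,n)$. A star denotes the vacant version.

By~\cite{ATT}, the critical intensity $\lambda_c\in(0,\infty)$ has the following property. As $n\to\infty$, the probability $\P_\lambda[\cross(n)]$ tends to $0$ if $\lambda<\lambda_c$, tends to $1$ if $\lambda>\lambda_c$, and stays bounded away from $0$ and $1$ if $\lambda=\lambda_c$.

\subsection{Results}

With $\gamma$ ranging over the left-right crossings of $\Lambda_n$, the maximal widths are
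\[
\w_n=2\sup_\gamma\dist(\gamma,\V),\qquad \w_n^*=2\sup_\gamma\dist(\gamma,\OO).
\]
Let $A_4(r,R)$ be the event that four disjoint paths of alternating colours cross the annulus $\{r\le|z|\le R\}$. Set
\[
\pi_4(n)=\P_{\lambda_c}[A_4(1,n)],\qquad \alpha_n=\frac1{n^2\pi_4(n)},\qquad r_c=\sqrt{\lambda_c/\lambda}.
\]

\begin{theorem}[vacant crossings]\label{thm:vac}
Let $\lambda,\delta>0$. There are $0<c<C$ such that, for all large $n$, the following has probability at least $1-\delta$ under $\P_\lambda[\,\cdot\mid\cross^*(n)]$:
\begin{align}
|\w_n^*-2(r_c-1)|&\le C\alpha_n&&\text{if }\lambda<\lambda_c,\label{Vsub}\\
c\alpha_n\le\w_n^*&\le C\alpha_n&&\text{if }\lambda=\lambda_c,\label{Vcrit}\\
c/n\le\w_n^*&\le C/n&&\text{if }\lambda>\lambda_c.\label{Vsup}
\end{align}
\end{theorem}

\begin{theorem}[occupied crossings]\label{thm:occ}
Let $\lambda,\delta>0$. There are $0<c<C$ such that, for all large $n$, the following has probability at least $1-\delta$ under $\P_\lambda[\,\cdot\mid\cross(n)]$:
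\begin{align}
c/\sqrt n\le\w_n&\le C/\sqrt n&&\text{if }\lambda<\lambda_c,\label{Osub}\\
c\sqrt{\alpha_n}\le\w_n&\le C\sqrt{\alpha_n}&&\text{if }\lambda=\lambda_c,\label{Ocrit}\\
\w_n&\ge2\sqrt{1-(r_c+C\alpha_n)^2}&&\text{if }\lambda>\lambda_c.\label{Osup}
\end{align}
\end{theorem}

\begin{remark}\label{rem:slip}
These are Theorems 1.1 and 1.2 of~\cite{MS}, except that the arXiv text has $\lambda_c/\lambda$ in place of $r_c$ in \eqref{Vsub} and \eqref{Osup}. The cause is Lemma 3.3 there, where dividing lengths by $r$ multiplies the intensity by $r$ instead of $r^2$. Both corrections are necessary: the printed form of \eqref{Vsub} contradicts Theorem~\ref{thm:vac}, and that of \eqref{Osup} contradicts Proposition~\ref{prop:sharp}.
\end{remark}

\paragraph{Comparison with earlier work}
As far as we know, \cite{MS} contains the only earlier proof. We keep its idea of varying the radius and rescaling. That proof also relies on three bodies of lattice results, whose continuum versions it states or sketches.
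\begin{itemize}
\item Ornstein--Zernike theory~\cite{CI} handles the exponentially unlikely conditionings in \eqref{Vsup} and \eqref{Osub}. We need only the mean number of pivotal boxes. A Peierls bound controls it from above, and subadditivity of entropy from below.
\item Chains of pivotal points, based on six-arm estimates and \cite[Thm 7.5]{DMT}, give the upper bound in \eqref{Ocrit}; a variant gives that in \eqref{Osub}. We replace both by one deterministic lemma and a union bound.
\item Kesten's near-critical theory identifies the scale $\alpha_n$. Some form of it is unavoidable, since \eqref{Vcrit} determines the size of the critical window. We prove what is needed, without five-arm or half-plane exponents.
\end{itemize}

\paragraph{Organisation of the paper}
Section~\ref{sec:back} collects the tools and states the near-critical estimate. Section~\ref{sec:key} contains the main new arguments, and Section~\ref{sec:main} deduces both theorems. The near-critical estimate is proved in Section~\ref{sec:rest}. Section~\ref{sec:q} is not used in the proofs.

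\section{Background and preliminaries}\label{sec:back}

The positive constants $c,C$ may change from line to line and never depend on $n$.

\subsection{Correlation inequalities}

We use the FKG inequality in the following form, obtained from \cite[Thm 20.4]{LP} by conditioning. Let $S,S'$ be disjoint. If two events are increasing in $\eta\cap S$ and decreasing in $\eta\cap S'$, and one of them depends only on $\eta\cap(S\cup S')$, then they are positively correlated.

Let $N$ be the number of occupied components of a rectangle that cross it in a given direction, and let $p=\P_\lambda[N\ge1]$. Distinct components use distinct discs. The BK inequality \cite[Thm 2.3]{MR} therefore gives $\P_\lambda[N\ge k]\le p^k$, so that
\begin{equation}\label{BK}
\E_\lambda[N]\le p/(1-p).
\end{equation}

\subsection{Russo's formula and influences}

Let $f$ be bounded and depend on a bounded region, and put $D_xf=f(\eta\cup\{x\})-f(\eta)$. Russo's formula \cite[Ch.~19]{LP} reads $\frac{d}{d\lambda}\E_\lambda[f]=\int\E_\lambda[D_xf]\,dx$. If the intensity varies only in some set, one integrates over that set. A point $x$ is \emph{pivotal} for an event $A$ if $D_x\one_A\neq0$. Mecke's formula \cite[Thm 4.4]{LP} states that $\E_\lambda\sum_\xi F(\xi,\eta)=\lambda^k\int\E_\lambda F(\xi,\eta\cup\xi)\,d\xi$ for $F\ge0$, where the sum is over $k$-tuples of distinct points of $\eta$.

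Let $A$ be an event of probability $p$ determined by $k$ i.i.d.\ random elements, and let $p_i$ be its conditional probability given all but the $i$th. Subadditivity of entropy \cite[Ch.~4]{BLM} and the influence inequality of~\cite{BKKKL} (see~\cite{GJN} for general spaces) state that
\begin{align}
p\log(1/p)&\le\textstyle\sum_i\E[p_i\log(1/p_i)],\label{ent}\\
\max_i\P[0<p_i<1]&\ge c\,p(1-p)(\log k)/k.\label{KKL}
\end{align}

\subsection{Crossing probabilities}

A rectangle has either a horizontal occupied crossing or a vertical vacant one, and not both. We refer to this as duality. The RSW theorem for our model is due to Roy~\cite{Roy} and Alexander~\cite{Ale}; for uniformity in $\lambda$, see \cite[Thm 1 and Comment 1]{KST}.

\begin{proposition}[RSW]\label{prop:RSW}
Given $\kappa\ge1$ and $\eps>0$, there is $\eps'>0$ such that, for all $\lambda>0$ and $m\ge1$, $\P_\lambda[\cross(m,\kappa m)]\ge\eps$ implies $\P_\lambda[\cross(\kappa m,m)]\ge\eps'$. This also holds for $\cross^*$.
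\end{proposition}

By \emph{gluing} we mean the usual use of RSW and FKG to build paths of prescribed colours along corridors, with corridors of different colours more than $2$ apart.

\begin{lemma}[Peierls bound]\label{lem:peierls}
There are universal $\theta,C>0$ with the following property. Suppose that $1\le m\le n$ and $\P_\lambda[\cross(m)]\le\theta$, and tile the plane by squares of side $2m$. Then
\[
\P_\lambda[\text{some occupied path starting in $\Lambda_{2n}$ meets at least $k$ tiles}]\le C(n/m)^2e^{-k}.
\]
The same holds with the colours exchanged.
\end{lemma}

\begin{proof}
Call a tile bad if an occupied path joins it to $\ell^\infty$-distance $2m$. By RSW, this has probability at most $\eps$, where $\eps\to0$ as $\theta\to0$. For $k\ge10$, every tile met by the path is bad. There are at most $C(n/m)^2C^k$ connected sets of $k$ tiles meeting $\Lambda_{2n}$, and each contains $ck$ tiles with independent states. Choose $\theta$ so that $C\eps^c\le e^{-1}$.
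\end{proof}

We fix such a $\theta$, small enough that $2\theta\le\P_{\lambda_c}[\cross(m)]\le1-2\theta$ for all $m\ge1$. Part (i) of the next lemma extends \cite[Lemma 2.3]{MS}, with a proof that needs no separation of arms.

\begin{lemma}\label{lem:length}
Let $n\ge4$ and suppose that $\P_\lambda[\cross(n)]\le1-\theta$.
\begin{itemize}
\item[(i)] As functions of $\ell\ge n/2$, both $\P_\lambda[\cross(\ell,n)]$ and $\P_\lambda[\cross^*(\ell,n)]$ are $(C/n)$-Lipschitz, with $C$ universal.
\item[(ii)] For $u\ge0$, $\P_\lambda[\cross(n+u,n)]\ge(1-Cu)\P_\lambda[\cross(n)]$, with $C$ locally bounded in $\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Project the occupied components of the strip $\R\times[-n,n]$ onto the horizontal axis, and keep the intervals of length at least $2\ell$. Their right endpoints form a stationary point process, of intensity $\nu$ say. If the strip is crossed over $[0,2\ell]$ but not over $[0,2\ell+2u]$, there is an endpoint in $[2\ell,2\ell+2u]$. For $0<v<\ell$, each endpoint in $(2\ell-2v,2\ell)$ comes from a different component crossing over $[0,2\ell-2v]$. With $p=\P_\lambda[\cross(\ell-v,n)]$, \eqref{BK} gives
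\[
\P_\lambda[\cross(\ell,n)]-\P_\lambda[\cross(\ell+u,n)]\le2u\nu\le\frac uv\cdot\frac p{1-p}.
\]
Vacant crossing components are separated by occupied ones, so the same bound holds for $\cross^*$ with $\frac p{1-p}$ increased by $1$. By RSW, $p\le1-c$ when $\ell-v\ge n/4$. Taking $v=n/4$ proves (i).

For (ii), take $\ell=n$ and $v=1$. It remains to show that $\P_\lambda[\cross(n)]\ge cp$. Put $L=2n-2$, and mark the points of $\eta$ with abscissa at least $L-1$ red or blue by fair coins. A chain of discs crossing over $[0,L]$ has a first marked centre, which is red with probability $1/2$. So, with probability at least $p/2$, the non-blue discs join abscissa $0$, within the strip, to a disc centred at some $(x_1,x_2)$ with $|x_1-L|\le1$. Independently, the blue discs cover $[L-1,L+2]\times[x_2-1,x_2+1]$ with probability at least $c$. The strip is then crossed over $[0,2n]$.
\end{proof}

\subsection{The critical window}

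The following is a version of \cite[Thm 2.4]{MS}. We prove it in Section~\ref{sec:rest}.

\begin{proposition}\label{prop:window}
There are $c,C>0$ such that, for all $n\ge1$ and $\lambda>0$:
\begin{itemize}
\item[(a)] $c/n\le\alpha_n\le Cn^{-c}$;
\item[(b)] if $\lambda\le\lambda_c-C\alpha_n$, then $\P_\lambda[\cross(m)]\le\theta$ for some $m\in[1,n]$; if $\lambda\ge\lambda_c+C\alpha_n$, the same holds for $\cross^*$;
\item[(c)] $|\P_\lambda[\cross(n)]-\P_{\lambda_c}[\cross(n)]|\le C|\lambda-\lambda_c|/\alpha_n$.
\end{itemize}
\end{proposition}

\section{The bottleneck radius: key observations}\label{sec:key}

Let $\OO^{(r)}$ and $\V^{(r)}$ be the occupied and vacant sets for discs of radius $r$. Define the \emph{bottleneck radius}
\[
\rho_n=\rho(\eta)=\min\{r:\OO^{(r)}\text{ crosses $\Lambda_n$ from left to right}\}.
\]
Thus $\cross(n)=\{\rho_n\le1\}$. We borrow two facts from~\cite{MS}. First, for $a\ge0$, we have $\w_n^*>2a$ exactly when $\V^{(1+a)}$ crosses $\Lambda_n$. By duality and a rotation,
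\begin{equation}\label{vac}
\w_n^*\text{ has the law of }2(\rho_n-1)_+,\qquad\text{and}\qquad\cross^*(n)=\{\w_n^*>0\}.
\end{equation}
Second, since $\eta/r$ has intensity $\lambda r^2$,
\begin{equation}\label{scale}
\text{the law of $\tfrac1r\OO^{(r)}$ under $\P_\lambda$ is that of $\OO$ under $\P_{\lambda r^2}$.}
\end{equation}

\subsection{Occupied widths}

The next two lemmas explain why $\w_n$ behaves like $\sqrt{1-\rho_n}$. The case $t=1$ of the first is essentially \cite[Lemma 3.1]{MS}. Allowing small $t$ will spare us any estimate near the top and bottom of the square.

\begin{lemma}\label{lem:low}
Let $r,t\in(0,1]$. If $\OO^{(r)}$ crosses $[-n-t,n+t]\times[-n+t,n-t]$ from left to right, then $\w_n\ge2\sqrt{t(1-r^2)}$.
\end{lemma}

\begin{proof}
Let $z$ run along a polygonal crossing, each of whose segments lies in one disc of radius $r$, and let $\zeta$ be the centre of that disc. At each vertex, pause $z$ and move $\zeta$ linearly to the next centre. At all times $\zeta=\sum\mu_ix_i$ is a convex combination of centres within distance $r$ of $z$. If $y$ is within distance $s$ of $(1-t)z+t\zeta$, then by convexity
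\[
|y-\zeta|^2\le\big((1-t)|z-\zeta|+s\big)^2\le|z-\zeta|^2+s^2/t.
\]
Hence
\[
\textstyle\sum\mu_i|y-x_i|^2=\sum\mu_i|z-x_i|^2+|y-\zeta|^2-|z-\zeta|^2\le r^2+s^2/t.
\]
For $s^2=t(1-r^2)$ this shows that $y\in\OO$. The path $(1-t)z+t\zeta$ stays within distance $t$ of $z$, so it contains a crossing of $\Lambda_n$.
\end{proof}

Take $r=1-\eps\ge1/2$ and $t=\min(1,n\eps)$. Then $(n-t)/r\ge n$ and $(n+t)/r\le n+4n\eps$, so \eqref{scale} gives
\begin{equation}\label{low}
\P_\lambda\big[\w_n\ge2\sqrt{\eps\min(1,n\eps)}\,\big]\ge\P_{\lambda(1-\eps)^2}[\cross(n+4n\eps,n)].
\end{equation}

In the other direction, a crossing can be much wider than $\sqrt{1-\rho_n}$ only if many circles pass close to one point.

\begin{lemma}\label{lem:up}
Let $k\ge2$ and $\eps>0$ satisfy $L:=5k^2\sqrt\eps\le1$. Suppose that $\rho_n>1-\eps$, and that for every $z\in\Lambda_n$ the annulus $\{x:1-\eps<|x-z|\le1+L\}$ contains at most $k$ points of $\eta$. Then $\w_n\le2L$.
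\end{lemma}

\begin{proof}
Put $r=1-\eps$. By duality, $\V^{(r)}$ contains a vertical crossing $\gamma$ of $\Lambda_n$, and $\gamma$ meets every horizontal crossing. It therefore suffices to rule out that $B(z,L)\subset\OO$ for some $z\in\gamma$.

Suppose that this happens. Let $y\in\gamma\cap B(z,L-\eps)$ and let $x$ be a nearest centre, so that $|y-x|>r$. Move $y$ away from $x$ by a distance $\eps$. It stays in $\OO$ but leaves $B(x,1)$. On the way there is thus a first point $y'$ with a second nearest centre $x'$, and
\[
r<|y'-x|=|y'-x'|\le1.
\]
Both $x$ and $x'$ lie in the annulus around $z$. For each of the at most $\binom k2$ such pairs, the possible points $y'$ lie on two segments of length at most $\sqrt{1-r^2}$, by Pythagoras' theorem. So $\gamma\cap B(z,L-\eps)$ is covered by $k^2$ sets of diameter at most $\sqrt{2\eps}+2\eps\le4\sqrt\eps$. But it contains a path of diameter at least $L-\eps>4k^2\sqrt\eps$, a contradiction.
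\end{proof}

\begin{corollary}\label{cor:up}
For all $\lambda,b>0$ there is $K$ such that, whenever $0<\eps_n\le n^{-b}$ for large $n$,
\[
\P_\lambda[\w_n>K\sqrt{\eps_n},\ \rho_n>1-\eps_n\mid\cross(n)]\longrightarrow0.
\]
\end{corollary}

\begin{proof}
Fix an integer $k>2+6/b$, and put $K=10k^2$ and $s=n^{-b/3}$. Let $H_z$ be the event that $\{x:1-2s\le|x-z|\le1+2s\}$ contains more than $k$ points, so that $\P_\lambda[H_z]\le Cs^k$. For large $n$, Lemma~\ref{lem:up} shows that the event in the statement forces $H_z$ for some $z\in s\Z^2\cap\Lambda_{n+1}$.

The event that $\OO\cup B(z,3)$ crosses $\Lambda_n$ contains $\cross(n)$ and is independent of $H_z$. By FKG, its probability is at most $\P_\lambda[\cross(n)]/\P_\lambda[B(z,3)\subset\OO]$. Hence $\P_\lambda[H_z\mid\cross(n)]\le Cs^k$. The sum over $z$ is at most $Cn^2s^{k-2}$, which tends to $0$.
\end{proof}

\subsection{Unlikely crossings}

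Fix $\lambda_0\ne\lambda_c$. Let $G=G(\lambda,r)$ be $\P_\lambda[\rho_n\le r]$ if $\lambda_0<\lambda_c$, and $\P_\lambda[\rho_n>r]$ if $\lambda_0>\lambda_c$. In the spirit of Aizenman and Grimmett~\cite{AG}, we compare both derivatives of $G$ with a number of pivotal boxes.

\begin{proposition}\label{prop:rare}
There are $c,C>0$ and a neighbourhood of $(\lambda_0,1)$ in which, for all large $n$, the function $G$ is Lipschitz,
\[
|\partial_\lambda\log G|\le Cn,\qquad\text{and}\qquad cn\le|\partial_r\log G|\le Cn\quad\text{for a.e.\ $r$}.
\]
\end{proposition}

\begin{proof}
Choose the neighbourhood so that $1/2<r<2$ and $\lambda r^2$ stays in a compact interval of $(0,\infty)\setminus\{\lambda_c\}$. A \emph{witness} is a horizontal crossing of $\Lambda_n$ in $\OO^{(r)}$ if $\lambda_0<\lambda_c$, and a vertical crossing in $\V^{(r)}$ otherwise. Thus $G$ is the probability that a witness exists. By \eqref{scale} and Lemma~\ref{lem:peierls},
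\begin{equation}\label{long}
\P_\lambda[\text{some witness meets at least $k$ unit squares of the grid}]\le Cn^2e^{-ck}.
\end{equation}
In particular $G\le e^{-cn}$. Asking a coordinate axis to be a witness gives $G\ge e^{-Cn}$.

For $x\in\Z^2$ let $Q_x=x+\Lambda_{10}$, and set
\[
\Piv_x=\{\rho(\eta\cup Q_x)\le r<\rho(\eta\setminus Q_x)\},\qquad I=I(r)=\sum_{x\in\Z^2}\P_\lambda[\Piv_x].
\]
Here $\eta\cup Q_x$ has a centre at every point of $Q_x$. The event $\Piv_x$ is independent of $\eta\cap Q_x$.

\medskip\noindent\textbf{Step 1: $I\le CnG$.}
Let $T_x$ be the event that witnesses exist and all of them meet $B(x,22)$. If $\lambda_0>\lambda_c$, then $T_x$ contains $\Piv_x\cap\{\eta\cap Q_x=\emptyset\}$. If $\lambda_0<\lambda_c$, then $T_x$ contains the intersection of
\[
\{\rho(\eta\cup Q_x)\le r<\rho(\eta\setminus B(x,20))\}\supset\Piv_x
\]
with the event that the discs centred in $B(x,20)$ cover $B(x,17)$. These two events are increasing in $\eta\cap B(x,20)$. By independence or FKG, $\P_\lambda[\Piv_x]\le C\P_\lambda[T_x]$ in both cases.

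Now $\sum_x\one_{T_x}$ is at most $C$ times the number of unit squares met by any witness. By \eqref{long}, $I\le CKnG+Cn^4e^{-cKn}$ for every $K$. Since $G\ge e^{-Cn}$, a large constant $K$ gives the claim. Russo's formula then yields $|\partial_\lambda G|\le I\le CnG$.

\medskip\noindent\textbf{Step 2: $\rho_n$ has density at most $CnG$.}
Form a weighted graph whose vertices are the points of $\eta$ and the two vertical sides of $\Lambda_n$. An edge between two points has weight
\[
\omega(y,y')=\min_{z\in\Lambda_n}\max(|z-y|,|z-y'|),
\]
and an edge between a point and a side has weight equal to their distance. Then $\rho_n$ is the least $r$ for which edges of weight at most $r$ connect the two sides.

The set $\{\omega\le t\}\subset\R^4$ is convex, and $\{\omega\le t+a\}$ lies in its $2a$-neighbourhood. So, for $y$ restricted to a unit square, the image of $dy\,dy'$ under $\omega$ has bounded density on $(0,2)$. The same is true of the distance to a side. In particular, almost surely, two edges with equal weights in $(0,2)$ share a point of $\eta$. When $\rho_n<2$, deleting the points of one edge of weight $\rho_n$ therefore destroys all such edges, and strictly increases $\rho_n$.

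Let $J$ be an interval of admissible radii. By Mecke's formula, edges between two points contribute to $\P_\lambda[\rho_n\in J]$ at most
\[
\lambda^2\iint\one_{\omega(y,y')\in J}\ \P_\lambda\big[\rho(\eta\cup\{y,y'\})\le\omega(y,y')<\rho(\eta)\big]\,dy\,dy'.
\]
If $x\in\Z^2$ is nearest to $y$, then $y,y'\in Q_x$, so the last event implies $\Piv_x$ at radius $\omega(y,y')$. Edges to a side are treated identically, with a single integral. Hence $\P_\lambda[\rho_n\in J]\le C\int_JI(r)\,dr$, and Step 1 applies.

\medskip\noindent\textbf{Step 3: $\rho_n$ has density at least $cnG$.}
From now on $x$ ranges over $20\Z^2$, so the boxes $Q_x$ tile the plane. Let
\[
p_x=\P_\lambda[\rho_n\le r\mid\eta\setminus Q_x],\qquad\Ess_x=\{\rho(\eta)\le r<\rho(\eta\setminus Q_x)\}.
\]
Outside $\Piv_x$ we have $p_x\in\{0,1\}$, and $\E_\lambda[p_x\one_{\Piv_x}]=\P_\lambda[\Ess_x]$. Both $p\log\frac1p$ and $(1-p)\log\frac1{1-p}$ are at most $\sqrt p$. So \eqref{ent} and the Cauchy--Schwarz inequality give
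\[
cnG\le G\log\frac1G\le\sum_x\E_\lambda[\sqrt{p_x}\,\one_{\Piv_x}]\le\Big(I\sum_x\P_\lambda[\Ess_x]\Big)^{1/2}.
\]
By Step 1, $\sum_x\P_\lambda[\Ess_x]\ge cnG$. Requiring $|\eta\cap Q_x|\le M$ lowers this sum by at most $\P_\lambda[|\eta\cap Q_0|>M]\,I$. Thus, for a large constant $M$,
\begin{equation}\label{ess}
\sum_x\P_\lambda[\Ess_x,\ |\eta\cap Q_x|\le M]\ge cnG.
\end{equation}

Moving every point by at most $a$ changes $\rho$ by at most $a$. By Rademacher's theorem, $\rho$ is almost surely differentiable in the positions of the points, and
\begin{equation}\label{grad}
\textstyle\sum_{y\in\eta}|\nabla_y\rho|\le1.
\end{equation}
Put $F_x(\eta)=\one_{\rho(\eta)\in J}\sum_{y\in\eta\cap Q_x}|\nabla_y\rho|$. For $t\in[\frac1{10},1]$, let $\eta_t$ be obtained by contracting the points of $\eta\cap Q_x$ towards $x$ by the factor $t$. At $t=\frac1{10}$ their discs are disjoint from all the others, so they cannot help to cross $\Lambda_n$. If $\Ess_x$ occurs at radius $r$, the Lipschitz function $t\mapsto\rho(\eta_t)$ therefore takes the value $r$. Consequently
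\[
\int_J\one_{\Ess_x}\,dr\le\int_{1/10}^1\one_{\rho(\eta_t)\in J}\Big|\frac d{dt}\rho(\eta_t)\Big|\,dt\le15\int_{1/10}^1F_x(\eta_t)\,dt.
\]
The law of $\eta_t$ has a density with respect to that of $\eta$, which justifies the chain rule here. On $\{|\eta\cap Q_x|\le M\}$ the density is at most $100^M$. Take expectations on this event and sum over $x$. By \eqref{ess} and \eqref{grad},
\[
cn\int_JG\,dr\le C\sum_x\E_\lambda[F_x]\le C\,\P_\lambda[\rho_n\in J].\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:vac} and~\ref{thm:occ}}\label{sec:main}

\noindent\textbf{The unlikely cases \eqref{Vsup} and \eqref{Osub}.}
Fix $s>0$ and let $n$ be large. For $\lambda>\lambda_c$, \eqref{vac} and Proposition~\ref{prop:rare} give
\begin{equation}\label{tail}
e^{-Cs}\le\P_\lambda[\w_n^*>2s/n\mid\cross^*(n)]=\frac{G(\lambda,1+s/n)}{G(\lambda,1)}\le e^{-cs},
\end{equation}
which proves \eqref{Vsup}.

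For $\lambda<\lambda_c$, the proposition gives $\P_\lambda[\rho_n\le1-s/n\mid\cross(n)]\le e^{-cs}$. With $s$ large, Corollary~\ref{cor:up} yields the upper bound in \eqref{Osub}. For the lower bound, take $s$ small and apply \eqref{low} with $\eps=s/n$, then Lemma~\ref{lem:length}(ii), then the bound on $\partial_\lambda\log G$:
\[
\P_\lambda[\w_n\ge2s/\sqrt n\,]\ge(1-Cs)\,\P_{\lambda(1-s/n)^2}[\cross(n)]\ge(1-Cs)e^{-Cs}\,\P_\lambda[\cross(n)].
\]

\medskip\noindent\textbf{The likely cases \eqref{Vsub} and \eqref{Osup}.}
For any $\lambda,\delta>0$, we claim that there is $C_1$ such that the following holds for large $n$, with $r_\pm=r_c\pm C_1\alpha_n$. With probability at least $1-\delta$, neither $\OO^{(r_-)}$ nor $\V^{(r_+)}$ contains a path of diameter at least $n$ starting in $\Lambda_{2n}$.

Indeed, let $K$ be a large constant. Since $\pi_4$ is non-increasing, $\alpha_{n/K}\le K^2\alpha_n$. For $C_1$ large, Proposition~\ref{prop:window}(b) thus applies at scale $n/K$ to both intensities $\lambda r_\pm^2$. By \eqref{scale} and Lemma~\ref{lem:peierls}, such a path then has probability at most $Ce^{-cK}$. This proves the claim.

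On the event of the claim,
\begin{equation}\label{conc}
|\rho_n-r_c|\le C_1\alpha_n.
\end{equation}
For $\lambda<\lambda_c$, this and \eqref{vac} give \eqref{Vsub}. For $\lambda>\lambda_c$, duality shows that Lemma~\ref{lem:low} applies with $r=r_+$ and $t=1$, which gives \eqref{Osup}. Each conclusion implies that a crossing exists, so conditioning only increases its probability.

\medskip\noindent\textbf{The critical cases \eqref{Vcrit} and \eqref{Ocrit}.}
Both conditioning events have probability at least $2\theta$. The upper bounds follow from \eqref{conc} with $r_c=1$, combined with \eqref{vac} or with Corollary~\ref{cor:up}. The latter applies to $\eps_n=2C_1\alpha_n$ by Proposition~\ref{prop:window}(a).

For the lower bounds, let $\eps=s\alpha_n$ with $s$ small, and put $\lambda_\pm=\lambda_c(1\pm\eps)^2$. By Proposition~\ref{prop:window}(c), $\P_{\lambda_\pm}[\cross(n)]$ is within $Cs\le\theta$ of $\P_{\lambda_c}[\cross(n)]$. By \eqref{scale}, \eqref{low} and Lemma~\ref{lem:length}(i),
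\begin{align*}
\P_{\lambda_c}[\rho_n\le1+\eps]&\le\P_{\lambda_+}[\cross(n-n\eps,n)]\le\P_{\lambda_c}[\cross(n)]+Cs+C\eps,\\
\P_{\lambda_c}\big[\w_n\ge2\sqrt{\eps\min(1,n\eps)}\,\big]&\ge\P_{\lambda_-}[\cross(n+4n\eps,n)]\ge\P_{\lambda_c}[\cross(n)]-Cs-C\eps.
\end{align*}
The first line says that $\P_{\lambda_c}[0<\w_n^*\le2s\alpha_n]\le Cs+C\eps$. In the second, $n\eps\ge cs$ by Proposition~\ref{prop:window}(a). Taking $s$ small gives both lower bounds.\qed

\section{Remaining proofs}\label{sec:rest}

We now prove Proposition~\ref{prop:window}. The strategy is Kesten's~\cite{Kes}. We carry it out on a torus, where there is no boundary and where, as in~\cite{BR}, symmetry makes all influences equal. Let
\[
W_n=\{\lambda:\theta\le\P_\lambda[\cross(m)]\le1-\theta\text{ for all }1\le m\le n\}.
\]
This is a closed interval containing $\lambda_c$, and it lies in the compact set $W_1\subset(0,\infty)$. For $\lambda\in W_n$, gluing is available in both colours up to scales of order $n$. Constants in this section are uniform in $n$ and $\lambda\in W_n$. The proposition is immediate for bounded $n$, so let $n$ be large.

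Write $\pi_\lambda(r,R)=\P_\lambda[A_4(r,R)]$, taken to be $1$ if $r\ge R$, and $\pi_\lambda(R)=\pi_\lambda(1,R)$. Consider the four \emph{sectors} of angle $45^\circ$ centred on the half-axes. Let $\sigma(R)$ be the probability that $A_4(1,4R)$ occurs with each arm confined, outside $B(0,2R)$, to its own sector, the occupied arms using the horizontal ones.

\begin{lemma}[separation of arms]\label{lem:sep}
For $\lambda\in W_n$ and $1\le r\le R\le n$,
\[
\pi_\lambda(R)\le C\sigma(R)\qquad\text{and}\qquad\pi_\lambda(r)\,\pi_\lambda(20r,R)\le C\pi_\lambda(R).
\]
\end{lemma}

This is classical on lattices~\cite{Kes,Nol}; see~\cite{GMM} for a recent general approach. For the Boolean model, quasi-multiplicativity at $\lambda_c$ is \cite[Thm 1.3]{BPY}. As we need the lemma throughout $W_n$, we prove it in Section~\ref{sec:sep}.

\subsection{The critical window: proof of Proposition~\ref{prop:window}}

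On the square torus of side $10R$, with $4\le R\le n$, let $\Wind$ be the event that some occupied loop has non-zero horizontal winding number. A vertical vacant loop excludes it, so gluing gives $c\le\P_\lambda[\Wind]\le1-c$.

If adding discs contained in $B(x,r)$ creates $\Wind$, then $A_4(r,R)$ occurs around $x$. Otherwise at most one occupied component would cross the annulus, and the loop could be rerouted through it. The same holds for $\cross(n)$ when $B(x,R)\subset\Lambda_n$.

\medskip\noindent\textbf{Step 1: growth of $h(r):=r^2\pi_\lambda(r)$.}
Take $R=20Mr\le n$ with $M$ an integer, and cut the torus into $(10M)^2$ tiles of side $20r$. By \eqref{KKL} and the previous paragraph, $\pi_\lambda(20r,R)\ge cM^{-2}\log M$. Lemma~\ref{lem:sep} gives $h(20Mr)\ge c(\log M)h(r)\ge2h(r)$ for a large constant $M$. Since $\pi_\lambda$ is non-increasing and of order $1$ at bounded scales, iterating gives
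\begin{equation}\label{growth}
h(r)\le C(r/n)^c\,h(n)\quad(1\le r\le n),\qquad\text{hence}\qquad\sum_{1\le2^j\le n}h(2^j)\le Ch(n).
\end{equation}
At $\lambda_c$, this gives the upper bound in (a).

\medskip\noindent\textbf{Step 2: two derivatives.}
Take $R=n$. Let $g(\lambda)=\P_\lambda[\Wind]$ and let $q$ be the probability that $0$ is pivotal. Then $g'=100n^2q$ and $q\le\pi_\lambda(n)$.

Conversely, start from the event defining $\sigma(n)$ and glue the two arms of each colour together around the torus. Adding the point $0$ then closes a horizontal occupied loop, while deleting $\eta\cap B(0,2)$ closes a vertical vacant one. Hence
\[
c\pi_\lambda(n)\le\P_\lambda[\eta\cup\{0\}\in\Wind]-\P_\lambda[\eta\setminus B(0,2)\in\Wind]=q+\big(g-\P_\lambda[\eta\setminus B(0,2)\in\Wind]\big).
\]
The last bracket is at most $Cq$. To see this, raise the intensity in $B(0,2)$ from $0$ to $\lambda$ and use Russo's formula; the intermediate laws have bounded density with respect to $\P_\lambda$. Thus $ch(n)\le g'\le Ch(n)$. Also, $g'=\mathrm{Cov}(\one_\Wind,|\eta|)/\lambda\le Cn$ by Cauchy--Schwarz, which completes (a).

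Next, $g''=100n^2\int\E_\lambda[D_0D_x\one_\Wind]\,dx$. Suppose that $|x|\ge9$ and $D_0D_x\one_\Wind\ne0$, and put $r=\min(|x|/3,n)$. Each of $0$ and $x$ is pivotal, with or without the other, and adding both creates $\Wind$. So $A_4(1,r)$ occurs around $0$ and around $x$, and $A_4(20r,n)$ occurs around $0$. These events are independent, so by Lemma~\ref{lem:sep}
\[
\E_\lambda|D_0D_x\one_\Wind|\le\pi_\lambda(r)^2\,\pi_\lambda(20r,n)\le C\pi_\lambda(r)\,\pi_\lambda(n).
\]
For $|x|<9$, use the bound $\pi_\lambda(20,n)\le C\pi_\lambda(n)$. Integrating and applying \eqref{growth},
\[
|g''|\le Ch(n)^2\le C(g')^2.
\]
That is, $|(\log g')'|\le Cg'$. As $0\le g\le1$, the function $g'$ varies by a bounded factor on $W_n$. Comparing with $\lambda_c$, we get
\begin{equation}\label{stable}
g'\ge c/\alpha_n\quad\text{and}\quad h(n)\le C/\alpha_n\qquad\text{on }W_n.
\end{equation}
So $W_n$ has length at most $C\alpha_n$, which gives (b).

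\medskip\noindent\textbf{Step 3: back to the square.}
For $y\in\Lambda_{n+1}$ put $d=\max(10,\dist(y,\partial\Lambda_n))$. We claim that
\begin{equation}\label{bdry}
\P_\lambda[y\text{ is pivotal for }\cross(n)]\le C\pi_\lambda(d)\,d/n.
\end{equation}
This is clear if $d\ge n/10$. Otherwise, suppose first that the left side is nearest to $y$. Pivotality implies the two events
\begin{align*}
E_1&=\{\text{an occupied path in $\Lambda_n$ joins the right side to }B(y,3d)\},\\
E_2&=\{\text{no occupied left-right crossing of $\Lambda_n$ avoids }B(y,d+2)\}.
\end{align*}
If $d>10$, it also implies $A_4(1,d)$ around $y$, which is independent of $E_1\cap E_2$. Since $\pi_\lambda(10)\ge c$, it suffices to show that $\P_\lambda[E_1\cap E_2]\le Cd/n$.

Let $E_3$ be the event that a vacant circuit in $B(y,2d)$ surrounds $B(y,d+2)$. The event $E_1\cap E_2$ is decreasing in $\eta\cap B(y,2d+1)$, so FKG gives $\P_\lambda[E_1\cap E_2]\le C\P_\lambda[E_1\cap E_2\cap E_3]$. On the triple intersection, $[-n+4d,n]\times[-n,n]$ is crossed and $\Lambda_n$ is not. This has probability at most $Cd/n$ by Lemma~\ref{lem:length}(i). The right side is symmetric. For the top and bottom, exchange the colours and use vertical crossings. This proves \eqref{bdry}.

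Integrate \eqref{bdry} over dyadic ranges of $d$. By \eqref{growth} and \eqref{stable},
\[
\frac d{d\lambda}\P_\lambda[\cross(n)]\le C\sum_{1\le2^j\le n}h(2^j)\le C/\alpha_n\qquad\text{on }W_n.
\]
This gives (c) on $W_n$. For $m\le n$ we have $W_n\subset W_m$ and, by \eqref{growth}, $\alpha_n\le C\alpha_m$. So the same bound holds for $\frac d{d\lambda}\P_\lambda[\cross(m)]$. At an endpoint of $W_n$, we have $\sup_{m\le n}|\P_\lambda[\cross(m)]-\P_{\lambda_c}[\cross(m)]|\ge\theta$. Both endpoints are therefore at distance at least $c\alpha_n$ from $\lambda_c$, and (c) is trivial outside $W_n$.\qed

\subsection{Separation of arms: proof of Lemma~\ref{lem:sep}}\label{sec:sep}

We use Kesten's fences and recursion, and condition on interfaces as in~\cite{GPS}.

\medskip\noindent\textbf{Step 1: interfaces.}
Let $R\le n$ be large, and let $\Ann$ be the annulus between $\Sigma=\partial B(0,1)$ and $\Gamma=\partial B(0,R)$. Almost surely, $\partial\OO\cap\Ann$ consists of finitely many disjoint simple loops and arcs, each with one colour on either side. A \emph{tip} is the endpoint on $\Gamma$ of an arc coming from $\Sigma$. On $A_4(1,R)$ there are at least four tips. A point $z\in\partial\OO\cap\Gamma$ is \emph{long} if its arc reaches distance $R/10$ from $z$.

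We define an explored set $\K$ and a Jordan domain $U$ in two situations. In both, $U$ borders the part of $\Gamma$ just counterclockwise from $z$.
\begin{itemize}
\item[(A)] For a tip $z$, let $\K$ be the union of $\Sigma$ and all arcs meeting it, and let $U$ be that component of $\mathrm{int}(\Ann)\setminus\K$.
\item[(B)] For a long point $z$, let $\K$ be its arc stopped at distance $R/10$, and let $U$ be that component of $\mathrm{int}(\Ann\cap B(z,R/10))\setminus\K$.
\end{itemize}
No interface enters $U$ from $\K$. So $U$ has a single colour along $\K$, which we call the colour of $z$. The colours of consecutive tips alternate.

Adding or deleting discs that miss $\K$ does not change $\K$. Apply Mecke's formula to the tuple of discs meeting $\K$. It shows that, given these discs, the others are distributed as the discs that miss $\K$ in an independent copy $\eta'$ of $\eta$. In case (B), this is a statement about expected sums over long points.

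\medskip\noindent\textbf{Step 2: fences.}
Let $100\le s\le R/1000$, and suppose that $\K\cap\Gamma\cap B(z,10s)=\{z\}$. Choose coordinates in which $z=0$ and $\Gamma$ is tangent to the horizontal axis, with $\Ann$ below and $U$ to the right. Cut $(-4s,4s)^2$ along $\K$ and along $\{0\}\times[0,4s]$, and let $\Omega$ be the component containing $(2s,3s)$. The arc from $z$ leaves this square, so $\Omega$ contains neither $(-2s,3s)$ nor any point of $\Gamma$ to the left of $z$. Hence $\Omega\cap\mathrm{int}(\Ann)\subset U$. Consider the U-shaped region
\[
H=[-3s,3s]^2\setminus\big((-2s,2s)\times(-2s,3s]\big).
\]
A \emph{fence at scale $s$} is a path within distance $10$ of $H$ that starts above height $2s$ and ends on $\K$. Apart from its endpoint, it must lie in $\Omega\setminus\partial\OO$ and have the colour of $z$. Its existence is monotone in $\eta'$ and depends only on $\eta'$ within distance $11$ of $H$.

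We claim that a fence exists with conditional probability at least $c$. By gluing, with probability at least $c$ the configuration $\eta'$ has a path of the required colour in $H$, from its top right end to its top left end. This path meets $\K$, and stays in $\Omega$ until then.

Suppose that $z$ is vacant. If a disc meeting $\K$ also met the path before it reaches $\K$, the interior of this disc would lie in $\Omega$. Then $U$ would be occupied next to $\K$, which is false. So the stopped path is a fence.

Suppose that $z$ is occupied. Cover the path by a chain of discs of $\eta'$, and stop at the first centre $u$ within distance $4$ of $\K$. Then $\dist(u,\K)>2$, so these discs all miss $\K$. Mark the points of $\eta'$ within distance $4$ of $\K$ red or blue by fair coins. With probability at least $c/2$, the non-blue points contain such a stopped chain. Let $p\in\K$ be nearest to its end $u$, and put $e=(u-p)/|u-p|$. The segment $[u,p)$ lies in $\Omega$, so its final part is covered by a disc $B(x,1)$ having $p$ on its boundary. Thus $\langle x-p,e\rangle\ge0$, and $|p+\frac32e-x|\le\sqrt{13}/2<1.9$. With conditional probability at least $c$, there are blue points within $1/10$ of both $p+\frac52e$ and $p+\frac32e$. Their discs miss $\K$ and link $B(u,1)$ to $B(x,1)$. This completes a fence and proves the claim.

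\medskip\noindent\textbf{Step 3: tips are far apart.}
The arc of a long point crosses, in the short direction, one of a bounded family of rectangles with sides of order $R$. An occupied component of a rectangle contains at most two disjoint crossing interfaces. By \eqref{BK}, the number of long points has bounded mean.

Let $\mathrm{Bad}$ be the event that some long point has no fence, in the sense of (B), at any of the scales $\beta R,10\beta R,\dots\le R/1000$. Fences at these scales are conditionally independent. Given $\eps>0$, we can thus choose $\beta>0$ so that $\P_\lambda[\mathrm{Bad}]\le\eps$ for all large $R$. The event $\mathrm{Bad}$ depends only on $\eta$ within distance $R/5$ of $\Gamma$, so it is independent of $A_4(1,R/2)$.

Outside $\mathrm{Bad}$, the tips are at least $\beta R$ apart. Indeed, suppose that a tip $z'$ lies counterclockwise from a tip $z$ at a smaller distance. After its last visit to $\Gamma$, the fence of $z$ separates $z'$ from $\partial B(z,R/10)$ in $U$. The arc from $z'$ cannot meet the fence, so it cannot reach $\Sigma$, a contradiction.

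\medskip\noindent\textbf{Step 4: conclusion.}
Condition as in (A), and suppose that there are at least four tips, all at least $\beta R$ apart. Take four consecutive ones and $s=\beta R/100$. With conditional probability at least $c$, all four have fences at scale $s$. Each fence continues alongside $\K$ to $\Sigma$. In its own coordinates, it also crosses $[s,4s]\times[s,2s]$ vertically, and this rectangle lies outside $\Ann$. Glue paths to these four crossings, along disjoint corridors of width $c\beta R$ that lead into the sectors and out to radius $4R$. The cost depends only on $\beta$. With Step 3, this gives
\[
\pi_\lambda(R)\le\eps\,\pi_\lambda(R/2)+C_\eps\,\sigma(R)\qquad\text{for }R\ge R_\eps.
\]
Gluing within the sectors gives $\sigma(R)\ge c_0\,\sigma(R/2)$, with $c_0$ independent of $\eps$. For $\eps=c_0/2$, the ratio $\phi=\pi_\lambda/\sigma$ satisfies $\phi(R)\le\phi(R/2)/2+C$. It is bounded at bounded scales, hence bounded. This is the first inequality of the lemma.

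Steps 1--4 apply equally when $\Sigma$ is a circle of radius $T\ge4R$, with the corridors running inwards. Let $\tilde\sigma(R,T)$ be the probability of $A_4(R/4,T)$ with the arms confined to the sectors inside $B(0,R/2)$. We obtain
\[
\pi_\lambda(R,T)\le\eps\,\pi_\lambda(2R,T)+C_\eps\,\tilde\sigma(R,T),\qquad\tilde\sigma(R,T)\ge c_0\,\tilde\sigma(2R,T).
\]
Gluing gives $\tilde\sigma(R,T)\ge c$ when $T/4\le R\le T$. Hence $\pi_\lambda(R,T)\le C\tilde\sigma(R,T)$ for $R_\eps\le R\le T\le n$.

Finally, let $r\ge R_\eps$. If $20r<T$, the events defining $\sigma(r)$ and $\tilde\sigma(20r,T)$ are independent, and gluing their arms in the sectors gives $\pi_\lambda(r)\pi_\lambda(20r,T)\le C\pi_\lambda(T)$. If $20r\ge T$, simply extend the arms of the first event. The case $r<R_\eps$ follows from $r=R_\eps$ by monotonicity.\qed

\section{Questions}\label{sec:q}

Manolescu and Santoro ask whether \eqref{Osup} has a matching upper bound near $\lambda_c$. We can confirm this to first order in $\lambda-\lambda_c$. Taking $b<\sqrt2$ below shows that $r_c$ cannot be replaced by $r_c^2=\lambda_c/\lambda$ in \eqref{Osup}, as stated in Remark~\ref{rem:slip}.

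\begin{proposition}\label{prop:sharp}
Let $b>1$. If $\lambda>\lambda_c$ is close enough to $\lambda_c$, then $\P_\lambda[\w_n\le2b\sqrt{1-r_c^2}\,]\to1$.
\end{proposition}

\begin{proof}
Define $a,r>0$ by $a^2=1-r^2=b(1-r_c^2)$. Then $a$ is small and $\lambda r^2\le\lambda_c-ca^2$. Suppose that $z$ lies on a vertical crossing in $\V^{(r)}$ and that $B(z,\sqrt b\,a)\subset\OO$. We draw two consequences.

First, push $z$ onto a Voronoi edge as in Lemma~\ref{lem:up}, and follow the edge away from its two centres. A vertex must come within distance $a$, since otherwise we would reach $\V$. So three centres near $z$ have circumradius in $(r,1]$. Second, $z$ lies in the convex hull of $\eta\cap B(z,1+a)$, since otherwise a step of length $a$ away from the hull would reach $\V$. The crossing leaves this hull, so two centres near $z$ are at a distance in $(2r,2+2a]$.

For $x\in\Z^2$, let $X_x$ be the increasing event that $B(x,5)$ contains such a triple and such a pair. By Mecke's formula, the mean number of triples is $O(a^2)$, and a fraction $o(1)$ of them are accompanied by a pair. So $\P_\lambda[X_x]=o(a^2)$ as $a\to0$, locally uniformly in the intensity.

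Activate each $x$ independently with probability $s$, and add $B(x,1)$ to $\OO^{(r)}$ whenever $x$ is active and $X_x$ occurs. With $r$ fixed, let $F(\lambda,s)$ be the probability that the resulting set crosses $\Lambda_n$. Let $Y_x$ be the event that it crosses once $B(x,12)$ is added, but not once $\eta\cap B(x,5)$ is deleted. Since $Y_x$ is independent of $X_x$, we have $\partial_sF\le o(a^2)\sum_x\P[Y_x]$.

Condition on the activations and on $\eta\setminus B(x,15)$, and let $p$ be the conditional crossing probability. As in Step 1 of Proposition~\ref{prop:rare}, both $p$ and $1-p$ are at least $c$ times the conditional probability of $Y_x$. The Poincar\'e inequality $\mathrm{Var}f\le\lambda\int\E[(D_yf)^2]\,dy$ \cite[Thm 18.7]{LP}, applied in $B(x,15)$, then gives $\sum_x\P[Y_x]\le C\partial_\lambda F$. Hence $F(\lambda,1)\le F(\lambda+o(a^2),0)$, which tends to $0$ as $n\to\infty$ by \eqref{scale}. So, with probability tending to $1$, some vertical crossing stays within distance $\sqrt b\,a$ of $\V$.
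\end{proof}

The question of~\cite{MS} at fixed $\lambda$ remains open. Another is suggested by \eqref{tail}: for $\lambda>\lambda_c$, does the conditional law of $n\w_n^*$ converge to an exponential distribution?

\end{document}
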